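\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\fgl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\one}{\mathbf 1}
\newcommand{\vac}{|0\rangle}\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\str}{str}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\id}{id}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{main}{Main Theorem}

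\begin{document}

\title[Level-rank duality for $\fgl(m|n)^{(1)}$]{Level-rank duality for integrable modules over affine Lie superalgebras $\fgl(m|n)^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the category of ordinary integrable $\fgl(m|n)^{(1)}$-modules of level $k$ with integral weights, for all $n>m\geq1$ and $k\geq m+2$. It is the abelian envelope of the quotient of the category of tilting modules over quantum $GL_k$ attached to the nilpotent orbit of type $(k-m,1^m)$. This describes the blocks of every degree of atypicality, their Cartan matrices and the tensor structure.
\end{abstract}
\maketitle

\section{Introduction}
Let $\fg$ be the affinization of $\fgl(m|n)$, where $n>m\geq1$. Following \cite{GS}, a $\fg$-module is called \emph{integrable} if it is integrable over $\fsl_n^{(1)}$. For a positive integer $k$, the restricted integrable modules of level $k$ are the modules over the simple affine vertex superalgebra $V_k$. Let $\cF_k$ be the category of finitely generated ordinary $V_k$-modules with integral weights (see \S\ref{cat}). Up to a twist by the centre, every atypical ordinary simple module has integral weights.

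For $m=0$ this category is semisimple. Level-rank duality identifies it with the semisimplification of the category of tilting modules over quantum $GL_k$; see \cite{NT}, \cite{OS}. For $m>0$ it is not semisimple. Gorelik and Serganova \cite{GS} described the blocks for $m=1$ by quivers with relations. Tensor structures were found at level one in \cite{CY}, \cite{CMY}. For $m\geq2$ the blocks can have higher atypicality, and the subalgebra $\fsl_m^{(1)}$ acts at negative level. We know of no earlier description of $\cF_k$ for $m\geq 2$ and $k>1$.

We show that level-rank duality survives, once the negligible morphisms are replaced by a smaller tensor ideal. Set
$$\ell:=k+n-m,\qquad r:=k-m,\qquad q:=e^{\pi i/\ell}.$$
Let $\cT$ be the category of tilting modules over Lusztig's quantum $GL_k$ with parameter $q^{-1}$, and let $U$ be the natural module. Modules of odd degree are regarded as odd, so that the braiding and the twist carry Koszul signs. Let $T_0$ be the indecomposable tilting module of highest weight
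$$\nu_0:=\bigl(n+(m-1)(\ell-1),\ \dots,\ n+(\ell-1),\ n,\ 0^r\bigr).$$
Let $\langle T_0\rangle$ be the thick tensor ideal generated by $T_0$, and let $\cI$ be the largest tensor ideal of morphisms which does not contain $\id_{T_0}$. In Ostrik's classification \cite{O}, $\langle T_0\rangle$ corresponds to the nilpotent orbit of Jordan type $(k-m,1^m)$. The proofs do not use this fact.

\begin{main}
Let $n>m\geq1$ and $k\geq m+2$.
\begin{enumerate}
\item $\cF_k$ is a rigid braided tensor category with enough projectives.
\item There is a braided monoidal functor $\Phi:\cT\to\cF_k$ which takes $U$ to the simple module whose top is the natural $\fgl(m|n)$-module. Its kernel is $\cI$, and it identifies $\langle T_0\rangle/\cI$ with the category of projective objects of $\cF_k$.
\item $\cF_k$ is the abelian envelope of $\cT/\cI$.
\end{enumerate}
\end{main}

Thus $\cF_k$ is the category of finite-dimensional modules over an algebra of morphisms between tilting modules, and its Cartan matrices are computed by affine Kazhdan--Lusztig polynomials (Corollary~\ref{blocks}). For $m=1$ the orbit is subregular, and the quiver of this algebra is the one found in \cite{GS}. The levels $k\leq m+1$ and the case $n=m$ are not treated here.

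Abelian envelopes of quotients of tilting categories were constructed in \cite{BEO}. For quantum groups, Coulembier, Etingof and Ostrik \cite{CEO} attach tensor ideals to nilpotent orbits and obtain the envelope for distinguished orbits. Our orbits are not distinguished, and their envelopes turn out to be categories of modules over vertex superalgebras.

In Section~\ref{wak} we use Wakimoto modules to find simple projective objects. In Section~\ref{phi} we construct $\Phi$ from a Hecke relation, as in \cite{KW}. The main step is Section~\ref{full}, where we prove that $\Phi$ is full on $\langle T_0\rangle$ by comparing two Grothendieck groups with a global Weyl module over a loop algebra. The theorem is proved in Section~\ref{final}.

\section{Preliminaries}
From now on $n>m\geq1$ and $r\geq2$, so $k<\ell=n+r$. All congruences are modulo $\ell$.

\subsection{Weights}
Let $V=V_0\oplus V_1$, where $V_0=\C^n$ is even and $V_1=\C^m$ is odd. Write $\dot\fg=\fgl(V)=\dot\fg_{-1}\oplus\dot\fg_0\oplus\dot\fg_1$ with $\dot\fg_1=\Hom(V_1,V_0)$. We define $\fg$ by means of the form $k\str(xy)+\str x\,\str y$, with the central element acting by $1$. Then $\fg$ is the product of $\fsl(m|n)^{(1)}$ at level $k$ and a non-degenerate Heisenberg algebra. Put $h^\vee:=n-m$.

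All weights lie in $\Z^{n+m}$, and the parity of a weight vector is that of the sum of the last $m$ coordinates. ``Dominant'' refers to $\dot\fg_0$. For a finite-dimensional $\dot\fg$-module $A$, let $\Delta(A)$ be the Weyl module over $\fg$. For dominant $\lambda$, let $\Delta(\lambda)$ be the Weyl module of the Kac module of highest weight $\lambda$, and let $L(\lambda)$ be its simple quotient. The Sugawara operator $L_0$ acts on the top of $\Delta(\lambda)$ by $h_\lambda:=(\lambda,\lambda+2\rho)/2\ell$, and on the top of $\Delta(V)$ by $h_V=h^\vee/2\ell$.

For $1\leq p\leq n$ and $1\leq j\leq m$ set
$$a_p:=p-\lambda_p,\qquad b_j:=\lambda_{n+j}+n+1-j,\qquad |\lambda|:=\lambda_1+\dots+\lambda_n.$$
We call $\lambda$ \emph{typical} if $a_p\not\equiv b_j$ for all $p,j$. Let $\varepsilon_x$, $x\in\Z/\ell$, be the basis of $\Z^{\Z/\ell}$, and define the \emph{residue weight}
$$\wt(\lambda):=\sum_x\varepsilon_x+\sum_j\varepsilon_{b_j}-\sum_p\varepsilon_{a_p}.$$
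Clearly
\begin{equation}\label{excess}
\sum_x\max(\wt(\lambda)_x-1,0)\leq m.
\end{equation}

A \emph{move of residue $i$} is a step $\lambda\to\mu$ between dominant weights which either raises by one some $b_j\equiv i$, or lowers by one some $a_p\equiv i+1$. For such a move,
\begin{equation}\label{move}
\wt(\mu)-\wt(\lambda)=\varepsilon_{i+1}-\varepsilon_i,\qquad h_\mu-h_\lambda-h_V\in -i/\ell+\Z.
\end{equation}
The tensor product of $V$ with the Kac module of weight $\lambda$ has a Kac flag indexed by the moves starting at $\lambda$. For $V^*$ the flag is indexed by the moves ending at $\lambda$.

\subsubsection{}\label{link}
We use the Kac--Kazhdan linkage principle (\cite{KK}; see \cite{GK} for superalgebras). If $L(\mu)$ is a subquotient of $\Delta(\lambda)$, then $\mu$ is reached from $\lambda$ by steps of two kinds. An even step permutes the $a$'s or the $b$'s and shifts them by multiples of $\ell$ with sum zero. An odd step adds the same number $\pm1$ to a pair $a_p\equiv b_j$. Hence $\wt(\mu)=\wt(\lambda)$. If $\lambda$ is typical, then so is $\mu$, and $|\mu|=|\lambda|$.

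\subsection{The category $\cF_k$}\label{cat}
A module is \emph{ordinary} if it is the sum of finite-dimensional generalized $L_0$-eigenspaces whose eigenvalues have real parts bounded below. The objects of $\cF_k$ are the finitely generated ordinary integrable modules on which the Cartan subalgebra of $\dot\fg$ acts diagonally with weights in $\Z^{n+m}$. By \cite[\S6]{GS}, restricted integrable modules are the same as $V_k$-modules, and $\one:=V_k$ is the only non-zero integrable quotient of $\Delta(\C)$. If $L(\lambda)$ is integrable, then $\lambda_1-\lambda_n\leq k$.

\begin{lem}\label{length}
On the set of dominant weights with $\lambda_1-\lambda_n\leq k$ and a fixed sum of coordinates, $h_\lambda$ tends to $-\infty$. Hence an ordinary integrable module with integral weights, on which $\id_V$ has finitely many eigenvalues, has finite length.
\end{lem}
\begin{proof}
Put $x=\lambda_1$. The first $n$ coordinates are $x+O(1)$, and the last $m$ have mean $\bar\lambda=-nx/m+O(1)$. Up to terms of linear growth, $2\ell h_\lambda$ equals $(n-n^2/m)x^2-\sum_j(\lambda_{n+j}-\bar\lambda)^2$. This is negative definite because $n>m$. So only finitely many simple modules can be subquotients of the given module, and each has finite multiplicity.
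\end{proof}

Thus $\cF_k$ is a category of $C_1$-cofinite modules which contains $\one$ and is closed under direct sums, quotients, contragredients $M\mapsto M'$ and fusion products. By \cite[Thm.~2.25 and the discussion after it]{CMOY}, such a category of modules over a vertex operator superalgebra is braided monoidal, with the structure of \cite{HLZ}. The product $\bt$ is right exact and represents intertwining operators. The twist is $e^{2\pi iL_0}$, and $\Hom(M\bt N,\one)=\Hom(M,N')$.

\begin{lem}\label{flag}
Let $M_1,M_2\in\cF_k$ be quotients of $\Delta(A_1),\Delta(A_2)$. Then $M_1\bt M_2$ has a filtration whose factors are quotients of the modules $\Delta(C)$, one for each generalized eigenspace $C$ of the Casimir element in $A_1\otimes A_2$.
\end{lem}
\begin{proof}
This is standard. Let $\varphi_h:A_1\otimes A_2\to M_1\bt M_2$ be the component of conformal weight $h$ of the universal intertwining map at the point $1$. The maps $\varphi_h$ are $\dot\fg$-equivariant, their images generate the module, and $xt^j\varphi_h(u_1\otimes u_2)=\varphi_{h-j}(xu_1\otimes u_2)$ for $j>0$. Filter by increasing $h$. In the $h$-th factor the image of $\varphi_h$ is killed by $t\dot\fg[t]$. So $\varphi_h$ factors there through the generalized eigenspace with eigenvalue $2\ell h$.
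\end{proof}

Let $X$ and $X^-$ be the maximal integrable quotients of $\Delta(V)$ and $\Delta(V^*)$.

\subsection{Quantum groups}\label{quant}
We use the following facts on quantum $GL_N$, $N<\ell$, with natural module $U_N$.

(Q1) The tilting modules are the summands of direct sums of tensor products of copies of $U_N$ and $U_N^*$. In particular, they restrict to tilting modules over Levi subgroups. Their quantum dimensions are non-negative \cite{A}.

(Q2) The Hecke algebra $H_s$ maps onto $\End(U_N^{\otimes s})$, and the kernel is generated by the antisymmetrizer on $N+1$ strands \cite{DPS}, \cite{H}.

(Q3) Grade $T(\nu)$ by the sum of the first $m$ coordinates of the weights. Its component of top degree is the indecomposable tilting module of highest weight $\nu$ over $GL_m\times GL_{N-m}$ \cite[\S4.2]{Do}.

(Q4) Say that $\nu$ is \emph{of Steinberg type} if all $\nu_j-j$ are congruent. Then the Weyl module is simple, projective and injective. Every simple module is the tensor product of a restricted one and a Frobenius twist \cite[\S3.2]{Do}.

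(Q5) The ordinary $\fgl_m^{(1)}$-modules of finite length with integral weights at shifted level $-\ell$ form a category equivalent to that of finite-dimensional modules over quantum $GL_m$. The equivalence matches Weyl modules and takes fusion products to tensor products \cite{KL}, \cite{Z}. We identify the two categories.

\section{Wakimoto modules and projective simple modules}\label{wak}

\subsection{The functor $W$}
Let $\fg_0=\fgl_n^{(1)}\times\fgl_m^{(1)}$, taken at the levels $r$ and $-k-n$, with the term $\operatorname{tr}x\operatorname{tr}y$ added to each form. The shifted levels are $\ell$ and $-\ell$. Let
$$\mathsf F=\Lambda(t^{-1}\dot\fg_1[t^{-1}])\otimes\Lambda(\dot\fg_1[t]^*)$$
be the fermionic Fock space, with vacuum $\vac$. The Wakimoto homomorphism \cite{QS} maps the universal vertex superalgebra of $\fg$ to the tensor product of that of $\fg_0$ with $\mathsf F$. It makes $W(N):=N\otimes\mathsf F$ a $\fg$-module for every restricted $\fg_0$-module $N$. Here $\dot\fg_1[t^{\pm1}]$ acts on $\mathsf F$ by creation and annihilation operators, and $\dot\fg_0[t^{\pm1}]$ acts diagonally.

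The space $\mathsf F$ is an integrable $\fsl_n^{(1)}$-module of level $m$, so $W(N)$ is integrable if and only if $N$ is. Let $\Delta^0(\lambda)$ and $L^0(\lambda)$ be the Weyl and simple $\fg_0$-modules. Then $\ch W(\Delta^0(\lambda))=\ch\Delta(\lambda)$, and $L^0(\lambda)$ is integrable if and only if $a_n-a_1<\ell$.

Let $\pi:W(N)\to N$ take the coefficient of $\vac$. It commutes with $\dot\fg_0[t^{-1}]$. Let $\fn^\pm$ be the nilpotent subalgebras of $\fg$. The next argument follows \cite[\S6.3]{F}.

\begin{lem}\label{sing}
Let $W=W(L^0(\lambda))$. Apart from the highest weight line, every weight $\eta$ of $W^{\fn^+}$ has $|\eta|>|\lambda|$, and every weight $\eta$ of $W/\fn^-W$ has $|\eta|<|\lambda|$.
\end{lem}
\begin{proof}
Put $N=L^0(\lambda)$. A vector killed by $\dot\fg_1[t]$ lies in $N\otimes\Lambda(t^{-1}\dot\fg_1[t^{-1}])$. So $|\eta|\geq|\lambda|$, with equality only for vectors $v\otimes\vac$, and such a vector is singular only if $v$ is singular in $N$. The coinvariants of $t^{-1}\dot\fg_1[t^{-1}]$ are $N\otimes\Lambda(\dot\fg_1[t]^*)$. There $|\eta|\leq|\lambda|$, and $\pi$ identifies the part with $|\eta|=|\lambda|$ with $N$, which is generated by its highest vector.
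\end{proof}

\subsection{Steinberg weights}
Let $\cS$ be the set of typical dominant weights with $a_n-a_1<\ell$ and $b_1\equiv\dots\equiv b_m$. For $\lambda\in\cS$ write $P(\lambda):=L(\lambda)$. The coordinates of $\wt(\lambda)$ are then a permutation of $(m+1,1^{r-1},0^n)$. Conversely, if $\wt(\mu)$ has this form, then no cancellation occurs in its definition. So $\wt(\mu)$ determines the residues of the $a$'s and of the $b$'s separately, and $\mu$ is typical.

\begin{prop}\label{proj}
If $\lambda$ is typical, then $L(\lambda)=W(L^0(\lambda))$. If $\lambda\in\cS$, then $P(\lambda)$ is the only non-zero integrable quotient of $\Delta(\lambda)$, and it is projective and injective in $\cF_k$. Every simple object of $\cF_k$ with the same residue weight is $P(\mu)$ for some $\mu\in\cS$.
\end{prop}
\begin{proof}
Every simple subquotient of $W(L^0(\lambda))$ is a subquotient of $\Delta(\lambda)$. So the first claim follows from \S\ref{link} and Lemma~\ref{sing}. It implies the last claim.

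Let $\lambda\in\cS$. By the first claim, the composition factors of $\Delta(\lambda)$ are obtained by applying $W$ to those of $\Delta^0(\lambda)$. The $\fgl_m^{(1)}$-factor of $\Delta^0(\lambda)$ is simple by (Q4) and (Q5). The $\fgl_n^{(1)}$-factor has only one integrable composition factor, since the alcove is a fundamental domain. Thus $P(\lambda)$ is the only integrable composition factor of $\Delta(\lambda)$, and it occurs once.

Consider a non-split extension in $\cF_k$ between $P(\lambda)$ and $L(\mu)$. After applying the duality which fixes simple modules, if necessary, it is a quotient of $\Delta(\lambda)$ or of $\Delta(\mu)$. So $\wt(\mu)=\wt(\lambda)$ and $\mu\in\cS$. Then the extension is simple by the previous paragraph, a contradiction.
\end{proof}

\subsection{Intertwining operators}
Let $E$ be a simple integrable $\fgl_n^{(1)}$-module and $Y$ a module as in (Q5). By Lemma~\ref{length}, $W(E\otimes Y)\in\cF_k$. Call a morphism $f:M\to W(E\otimes Y)$ \emph{dense} if $\pi f$ is surjective. If $Y$ is simple, the image of a dense morphism contains the highest vector.

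\begin{lem}\label{dense}
Let $f:M\to W(E\otimes Y)$ be dense and let $\tilde Y$ be a quotient of $U_m^*\otimes Y$. Then there is a dense morphism $X^-\bt M\to W(E\otimes\tilde Y)$.
\end{lem}
\begin{proof}
Let $E_0$ be the simple vacuum module over $\fgl_n^{(1)}$. In the top of $W(E_0\otimes U_m^*)$, the $\dot\fg_1$-invariants are $V_1^*\otimes\vac$. Hence they generate a copy of $V^*$, and we get a map $X^-\to W(E_0\otimes U_m^*)$ whose image contains $V_1^*\otimes\vac$.

Let $\cY$ be a surjective intertwining operator from $U_m^*\times Y$ to $\tilde Y$. Tensor it with the vertex operators of $E$ and $\mathsf F$, and restrict to $X^-\times M$. This gives the required morphism. Its image contains the coefficients of $(\cY(u,z)\otimes\id)f(y)$ for $u\in V_1^*$ and $y\in M$. The map $\pi$ takes them to the coefficients of $\cY(u,z)\pi f(y)$. These span $E\otimes\tilde Y$, because $U_m^*$ is generated by its top.
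\end{proof}

In particular $X^-\neq0$. Passing to the contragredient of its simple quotient, we get $X\neq0$.

\section{The functor $\Phi$}\label{phi}

\subsection{The Hecke relation}
By Lemma~\ref{flag}, $X\bt X$ is the direct sum of a quotient of $\Delta(S^2V)$ and a quotient of $\Delta(\Lambda^2V)$, since their conformal weights $2h_V\pm1/\ell$ differ by a non-integer. The braiding $c$ acts on these summands by $q$ and $-q^{-1}$. So $c-c^{-1}=q-q^{-1}$. The twists of $X$ and $X^-$ equal $q^{h^\vee}$, and both objects have only scalar endomorphisms.

\begin{lem}\label{rigidX}
$X$ is simple and rigid, with dual $X^-$.
\end{lem}
\begin{proof}
The simple quotients of $X$ and $X^-$ are contragredient, so $X\bt X^-$ maps onto $\one$. We have $V\otimes V^*=\C\oplus\fsl(V)$, with conformal weights $0$ and $h^\vee/\ell\notin\Z$. By Lemma~\ref{flag}, $X\bt X^-$ is the direct sum of $\one$ and a quotient of $\Delta(\fsl(V))$. Let $\iota$ and $\epsilon$ be the inclusion of $\one$ and the projection onto it. The double braiding equals $q^{-2h^\vee}$ on the first summand and $1$ on the second.

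On $X\bt X\bt X^-$ put $\sigma=c\bt1$ and $p=1\bt\iota\epsilon$. The double braiding of the last two factors is $\mu=1+(q^{-2h^\vee}-1)p$. The full twist $\mu\sigma\mu\sigma$ acts by $q^{-2h^\vee}$ on the image of $p$, which is $X$. Hence $\sigma\mu\sigma p=p$. Substituting $\sigma^2=1+(q-q^{-1})\sigma$ and cancelling $\sigma$ gives
$$(1-q^{-2h^\vee})\,p\sigma p=(q-q^{-1})\,p.$$
By naturality, $\sigma(1\bt\iota)=(1\bt c_{X,X^-}^{-1})(\iota\bt1)$. So one zigzag composite of $\iota$ and $\epsilon c_{X,X^-}^{-1}$ is a non-zero scalar. The other is a scalar too, and composing with $\iota$ shows that the two are equal. Thus $X^-$ is dual to $X$.

It follows that $X'\cong X^-$ is generated by its top. So is $X$, and hence $X$ is simple.
\end{proof}

\begin{prop}\label{functor}
There is a braided monoidal functor $\Phi:\cT\to\cF_k$, compatible with twists, such that $\Phi(U)=X$.
\end{prop}
\begin{proof}
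With our sign convention the braiding of $U$ has the eigenvalue $q$ on $\Lambda^2U$ and $-q^{-1}$ on $S^2U$, and the twist is $-q^{-k}=q^{h^\vee}$. So $U$ and $X$ define ribbon functors from the same oriented skein category \cite{T}. In that category every non-zero Hom space is identified, by braidings and duality, with some $H_s$. By (Q1) and (Q2), $\cT$ is the Karoubi envelope of its quotient by the element $y_{k+1}\in H_{k+1}$, where $y_j=\sum_{w\in S_j}q^{l(w)}T_w$. We must show that $y_{k+1}$ acts by zero on $X^{\bt(k+1)}$.

For $j\leq k$ the element $y_j$ is proportional to an idempotent $p_j$. Let $X_j$ be its image in $X^{\bt j}$. Suppose that $X_j$ is a quotient of $\Delta(S^jV)$. Then $X_j\bt X$ is filtered by quotients of $\Delta(S^{j+1}V)$ and $\Delta(S^{(j,1)}V)$, on which the double braiding $J$ acts by $q^{2j}$ and $q^{-2}$. For $j<k$ these numbers differ, so $X_{j+1}$ is a quotient of $\Delta(S^{j+1}V)$.

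For $j=k$ the first factor vanishes, because the top $S^{k+1}V$ is simple and its highest weight has $\lambda_1-\lambda_n>k$. So $p_k(J-q^{-2})$ acts by zero. For generic $q$ this element equals $(q^{2k}-q^{-2})p_{k+1}$, which is $(q-q^{-1})y_{k+1}/[k]!$ times a power of $q$. This expression specializes to a non-zero multiple of $y_{k+1}$ at our $q$.
\end{proof}

\subsection{Translation functors}\label{transl}
For $i\in\Z/\ell$, let $F_iM\subset X\bt M$ and $E_iM\subset X^-\bt M$ be the generalized eigenspaces of the double braiding with the eigenvalues $q^{-2i}$ and $q^{2i-2h^\vee}$. These functors are exact. Define $E_i,F_i$ on $\cT$ in the same way. They commute with $\Phi$. A \emph{word} is a composition of such functors.

Lemma~\ref{flag} and \eqref{move} give the following bound.

\begin{itemize}
\item[(P)] If $M$ is a quotient of $\Delta(\lambda)$ and $\Xi$ is a word, then $\Xi M$ is filtered by quotients of the modules $\Delta(\mu)$, one for each path from $\lambda$ to $\mu$ of type $\Xi$. In such a path $F_i$ makes a move of residue $i$, and $E_i$ reverses one.
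\end{itemize}

Let $\cV=\C^\ell[s^{\pm1}]$ have the basis $u_x$, $x\in\Z$, with $su_x=u_{x+\ell}$. Identify $K_0(\cT)\otimes\C$ with $\Lambda^k\cV$ by sending the Weyl module of weight $\nu$ to $u_{x_1}\wedge\dots\wedge u_{x_k}$, where $x_j=\nu_j-j+1$. Then $F_i$ replaces one $u_x$ with $x\equiv i$ by $u_{x+1}$, and $E_i$ is its transpose. These operators generate the action of $\fsl_\ell[s^{\pm1}]$.

Put $\wt(\nu):=\sum_j\varepsilon_{x_j}$. This is constant on the Weyl factors of $T(\nu)$. The two functions $\wt$ agree at the zero weight, and $T(\nu)$ is a summand of a word applied to the unit. So by (P) and \S\ref{link}, all composition factors of $\Phi(T(\nu))$ have residue weight $\wt(\nu)$. By \eqref{excess},
\begin{equation}\label{kill}
\Phi(T(\nu))=0\quad\text{if $\wt(\nu)$ has fewer than $r$ non-zero coordinates.}
\end{equation}

\subsection{The module $P_0$}
Put $b:=1-k$ and
$$\lambda_0:=(m^n\,|\,(m-1)(\ell-1),\dots,\ell-1,0).$$
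Then $\lambda_0\in\cS$, and
$$\theta:=\wt(\lambda_0)=\wt(\nu_0)=(m+1)\varepsilon_b+\varepsilon_{b+1}+\dots+\varepsilon_{b+r-1}.$$
The $b_j$ of $\lambda_0$ are the first $m$ of the numbers $x_j$ of $\nu_0$. The $a_p$ have the residues $b+r,\dots,b+\ell-1$. Set $P_0:=P(\lambda_0)$.

\begin{prop}\label{base}
$\End(T_0)=\C$ and $\Phi(T_0)\cong P_0$.
\end{prop}
\begin{proof}
Let $d$ be the size of the partition $\nu_0$. Regarded as a weight of $GL_m$, it is of Steinberg type, so the dual $Y$ of the corresponding simple module is a quotient of $(U_m^*)^{\otimes d}$. The natural map from $\one$ to the Wakimoto module of the vacuum is dense, since $\pi$ commutes with $\dot\fg_0[t^{-1}]$. Lemma~\ref{dense} therefore gives a non-zero map $(X^-)^{\bt d}\to W(E_0\otimes Y)$. The target is simple by Proposition~\ref{proj}. Its top is the Kac module of weight $(0^n|-\nu_{0,m},\dots,-\nu_{0,1})$, whose dual has highest weight $\lambda_0$. Taking contragredients, we see that $P_0$ is a summand of $X^{\bt d}$.

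The hook lengths in the first column of $\nu_0$ are $n,n+\ell,\dots,n+(m-1)\ell$. So $\nu_0$ is an $\ell$-core, and no other partition has the same residue content. Let $f$ be its number of standard tableaux. The part of $U^{\otimes d}$ of residue weight $\theta$ has a Weyl flag with $f$ factors, all of weight $\nu_0$. Hence $T_0$ is a Weyl module, and this part is $T_0^{\oplus f}$.

Now apply Lemma~\ref{flag} repeatedly to polynomial $\dot\fg$-modules. It shows that $\Phi(T_0)^{\oplus f}$ is filtered by $f$ quotients of the Weyl module of $S^{\nu_0^t}V$, which has highest weight $\lambda_0$. So $\Phi(T_0)^{\oplus f}$ has length at most $f$, and it contains $P_0$.
\end{proof}

\section{Fullness of $\Phi$}\label{full}

\subsection{A quotient of the Grothendieck group}
For $T\in\cT$, let $D(T)$ be the character of $T$ evaluated at $(y_1,\dots,y_m,q^{r-1},q^{r-3},\dots,q^{1-r})$. By (Q1), applied to $GL_m\times GL_r$, this Laurent polynomial has non-negative coefficients. So the condition $D(T)=0$ defines a thick tensor ideal. By (Q3), $D(T(\nu))\neq0$ if the last $r$ coordinates of $\nu$ vanish.

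If $\wt(\nu)$ has fewer than $r$ non-zero coordinates, then $D(T(\nu))=0$. Indeed, consider the numerator of Weyl's formula for any Weyl factor. In its last $r$ rows, columns with congruent exponents are proportional, so these rows are dependent.

Let $\mathsf M$ be the quotient of $\Lambda^k\cV$ by the span of the indecomposables $T$ for which both $\Phi(T)=0$ and $D(T)=0$. The remaining indecomposables form a basis of $\mathsf M$. It is an integrable $\fsl_\ell[s^{\pm1}]$-module, and by \eqref{kill} all its weights have at least $r$ non-zero coordinates. The divided powers $E_i^{(p)},F_i^{(p)}$ have non-negative integer matrices in this basis.

Order the residues as $b,b+1,\dots,b+\ell-1$, and let $\fn_\ell^+\oplus\fh_\ell$ be the corresponding Borel subalgebra of $\fsl_\ell$. Then $\theta=m\varpi_1+\varpi_r$, and $\theta+\alpha$ is not a weight of $\mathsf M$ for any positive root $\alpha$. So $\fn_\ell^+[s^{\pm1}]$ kills $\mathsf M_\theta$.

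We use the theorem of Chari and Pressley on global Weyl modules (\cite{CP}, \cite{CFK}). In an integrable module, the weight zero part of the enveloping algebra acts on the vectors of weight $m\varpi_1+\varpi_r$ killed by $\fn_\ell^+[s^{\pm1}]$ through a fixed homomorphism onto
$$\mathsf A:=\C[z_1^{\pm1},\dots,z_m^{\pm1}]^{S_m}\otimes\C[w^{\pm1}].$$
Here we use $r\geq2$. The homomorphism can be computed on the module
$$\Gamma:=\Lambda^m\cV\otimes\Lambda^r(\C^\ell)[w^{\pm1}],$$
because $\Gamma_\theta$ is a free $\mathsf A$-module of rank one. The standard basis of $\Gamma_\theta$ corresponds to the elements $s_\gamma w^j$, where $s_\gamma$ is the Schur function of a dominant weight $\gamma$ of $GL_m$ and $j\in\Z$.

The same pairs $(\gamma,j)$ label the weights $\lambda\in\cS$ with $\wt(\lambda)=\theta$: the $b$'s of $\lambda$ are those of $\lambda_0$ shifted by $\ell\gamma$, and $|\lambda|=|\lambda_0|+\ell j$. Denote the corresponding module by $P_{\gamma,j}$, and identify its class with $s_\gamma w^j$.

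\subsection{Some words}
For $1\leq p\leq m$ put
$$\Theta_p:=F^{(p)}_{b+\ell-1}\cdots F^{(p)}_{b+1}F^{(p)}_b,$$
$$R:=F_{b+\ell-1}\cdot(F_bF_{b+1}\cdots F_{b+r-2})\cdot(F_{b+\ell-2}\cdots F_{b+r}F_{b+r-1}).$$
Let $\Theta_m^t$ and $R^t$ be the transposed words in the $E_i$. Let $e_p$ be the elementary symmetric functions.

\begin{lem}\label{words}
After a possible change of the sign of $w$, the operators $\Theta_p,R,\Theta_m^t,R^t$ act on $\mathsf M_\theta$ as $e_p,w,e_m^{-1},w^{-1}$. On the span of the classes $[P_{\gamma,j}]$, their matrices are bounded above, entry by entry, by the matrices of multiplication by the same elements.
\end{lem}
\begin{proof}
Consider a path of type $\Theta_p$ or $R$ which starts in $\cS$ with residue weight $\theta$. It ends with residue weight $\theta$, so the $a$'s and the $b$'s separately recover their residues. Hence each of the two families makes the same number of moves of every residue.

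The word $\Theta_p$ starts with $F_b$, and no $a$ is congruent to $b+1$. So the $a$'s do not move, and $p$ of the $b$'s increase by $\ell$. Each admissible choice is made in $(p!)^\ell$ ways. This is Pieri's rule for $e_p$.

The word $R$ starts with $F_{b+r-1}$, and no $b_j$ is congruent to $b+r-1$. So the $b$'s do not move. The $a$'s move in exactly one way and keep distinct residues. The result is $(\gamma,j+1)$.

Paths for the transposed words are the reversed paths. The second claim now follows from (P) and Proposition~\ref{proj}. The same count applies in $\Gamma$, with the $a$'s as the unoccupied residues of the factor $\Lambda^r(\C^\ell)$. This gives the first claim.
\end{proof}

\begin{prop}\label{lift}
For each $(\gamma,j)$ there is an indecomposable $T_{\gamma,j}\in\langle T_0\rangle$ with $\Phi(T_{\gamma,j})\cong P_{\gamma,j}$, such that $[T_{\gamma,j}]=s_\gamma w^j[T_0]$ modulo the indecomposables killed by $\Phi$.
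\end{prop}
\begin{proof}
\emph{Step 1.} The operators $e_m^{\pm1}$ and $w^{\pm1}$ on $\mathsf M_\theta$ are given by words, so their matrices have non-negative integer entries. Hence they permute the basis. They also preserve the set of basis elements killed by $\Phi$, and therefore its complement.

\emph{Step 2.} For a partition $\gamma$ with at most $m$ rows, put $T^\gamma:=T(\nu_0+\ell\gamma)$. We claim that $\Theta_p[T^\gamma]$ contains $[T^{\gamma'}]$ whenever $s_{\gamma'}$ occurs in $e_ps_\gamma$. By (Q3) and (Q4), the top component of $T^\gamma$ is a Weyl module of Steinberg type for $GL_m$, with trivial action of $GL_r$. The top component of $\Theta_p[T^\gamma]$ is obtained by adding all the boxes to the first $m$ rows. So it is the sum of the top components of these $T^{\gamma'}$. By (Q3), each of them comes from a summand $T^{\gamma'}$.

\emph{Step 3.} No $T^\gamma$ is killed by $\Phi$. First let $\gamma=(c^m)$. By Steps 1 and 2, $e_m^c[T_0]$ is a basis element which is not killed by $\Phi$, and it contains $[T^\gamma]$. The class $[T^\gamma]$ is non-zero in $\mathsf M$ because $D(T^\gamma)\neq0$. So the two coincide. For general $\gamma$, Step 2 shows that some $T^{(c^m)}$ is a summand of a word applied to $T^\gamma$.

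\emph{Step 4.} Write a monomial $e_\beta=e_{\beta_1}e_{\beta_2}\cdots$ as $\sum_\gamma K_{\gamma\beta}s_\gamma$. By Step 2, the class $e_\beta[T_0]$ is $\sum_\gamma K_{\gamma\beta}[T^\gamma]$ plus a non-negative combination of indecomposables. By Step 3, its image under $\Phi$ has length at least $\sum_\gamma K_{\gamma\beta}$. By Lemma~\ref{words} and Proposition~\ref{base}, this image is at most $\sum_\gamma K_{\gamma\beta}[P_{\gamma,0}]$. So equality holds, and the extra summands are killed by $\Phi$. The matrix $(K_{\gamma\beta})$ is invertible. Hence $T_{\gamma,0}:=T^\gamma$ has the required properties.

For general $(\gamma,j)$, apply powers of $e_m^{-1}$ and $w^{\pm1}$. By Step 1 the result is an indecomposable with non-zero image, and Lemma~\ref{words} identifies the image.
\end{proof}

\begin{cor}\label{corfull}
$\Phi$ is full on $\langle T_0\rangle$. Every $P(\lambda)$, $\lambda\in\cS$, is the image of an indecomposable object of $\langle T_0\rangle$.
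\end{cor}
\begin{proof}
By duality and braiding, it suffices to show that $\Hom(T_0,\Xi T_0)\to\Hom(P_0,\Xi P_0)$ is onto for every word $\Xi$. If $\Xi$ changes the residue weight, the target is zero. Otherwise $[\Xi T_0]\in\mathsf A[T_0]$. By Proposition~\ref{lift}, $\Xi T_0$ is then a direct sum of copies of the $T_{\gamma,j}$ and of modules killed by $\Phi$. The $P_{\gamma,j}$ are simple and pairwise non-isomorphic, so the map is onto.

The second claim is known for the residue weight $\theta$. Let $\theta'$ be a permutation of $\theta$ with $c:=\theta'_i-\theta'_{i+1}>0$, and let $\theta''$ be obtained by exchanging these two coordinates. Then $E_i\mathsf M_{\theta'}=0$. So $F_i^{(c)}$ and $E_i^{(c)}$ are mutually inverse maps between $\mathsf M_{\theta'}$ and $\mathsf M_{\theta''}$, and they match the bases as in Step 1.

If $\lambda\in\cS$ has residue weight $\theta'$, exactly $c$ of its coordinates admit a move of residue $i$. Making all these moves gives a bijection $\lambda\mapsto\lambda''$ onto the elements of $\cS$ of residue weight $\theta''$. By (P), $F_i^{(c)}[P(\lambda)]\leq[P(\lambda'')]$ and $E_i^{(c)}[P(\lambda'')]\leq[P(\lambda)]$. So the claim holds for $\theta'$ if and only if it holds for $\theta''$.
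\end{proof}

\section{The category of integrable modules}\label{final}

\subsection{Projective covers}
Let $\mathsf s$ be the spectral flow along $\id_{V_0}\in\dot\fg$. It shifts the modes of $\dot\fg_{\pm1}$ by one step and does not change $\fsl_n^{(1)}$. Only finitely many odd modes cross $t^0$, so $\mathsf s$ preserves $\cF_k$. By \cite{Li}, $\mathsf s(M\bt N)\cong\mathsf s(M)\bt N$.

On a Wakimoto module the flow acts on the two tensor factors separately. It does not change $\mathsf F$ up to isomorphism, and it shifts the weights of the other factor by $\kappa:=(\ell^n|0^m)$. Hence $\mathsf sP(\lambda)=P(\lambda+\kappa)$. For any weights $\eta,\mu$,
\begin{equation}\label{far}
h_{\eta+N\kappa}-h_{\mu+N\kappa}=N(|\eta|-|\mu|)+h_\eta-h_\mu.
\end{equation}

\begin{prop}\label{cover}
There is a number $s_0$ such that every simple $L\in\cF_k$ is a quotient of $(X^-)^{\bt s}\bt P(\eta)$ for some $s\leq s_0$ and $\eta\in\cS$.
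\end{prop}
\begin{proof}
It suffices to prove this for one of the modules $\mathsf s^NL$.

\emph{Step 1.} The object $P_0$ is rigid and $\one$ is simple, so $P_0\bt P_0^*$ maps onto $\one$. Therefore $\mathsf s^NL$ is a quotient of $P(\lambda_0+N\kappa)\bt(P_0^*\bt L)$. By Lemma~\ref{flag}, its highest weight differs from $N\kappa$ by an element of a finite set independent of $N$. So there is $\mu$ such that $\mathsf s^NL=L(\mu+N\kappa)$ for infinitely many $N>0$. Take such an $N$ large, and put $W:=W(L^0(\mu+N\kappa))$. Let $v\otimes\vac$ be its highest vector.

\emph{Step 2: $W$ is integrable.} The weights of $W$ in depth at most $k+1$ have the form $\eta+N\kappa$, with $\eta$ in a finite set independent of $N$. By Lemma~\ref{sing} and \eqref{far}, the only singular vectors in these depths are the multiples of $v\otimes\vac$. So the submodule generated by $v\otimes\vac$ agrees with $\mathsf s^NL$ in these depths.

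Let $y=xt^{-1}$, where $x$ is a highest root vector of $\fsl_n$. Since $\mathsf s^NL$ is integrable, $y^{k+1}(v\otimes\vac)=0$. Since $y^m\vac\neq0$, we get $y^{r+1}v=0$. Thus $L^0(\mu+N\kappa)=E\otimes Y$ with $E$ integrable.

\emph{Step 3: $W$ maps onto $\mathsf s^NL$.} Suppose that $W$ is not generated by $v\otimes\vac$. By Lemma~\ref{sing}, it has a quotient $L(\eta+N\kappa)$ with $|\eta|<|\mu|$. This quotient is integrable, so Lemma~\ref{length} bounds $h_\eta$ from above independently of $N$. Then \eqref{far} gives $h_{\eta+N\kappa}<h_{\mu+N\kappa}$, which is absurd.

\emph{Step 4.} We claim that there is $s_0$ with the following property. For every simple module $Y$ over quantum $GL_m$ and every residue, some simple module $St$ of Steinberg type with that residue occurs in $U_m^{\otimes s}\otimes Y$ for some $s\leq s_0$.

By (Q4), and by twisting with the determinant, it is enough to treat finitely many $Y$. Given $Y$, take $St$ of the required residue and twist it by a large power of $\det^\ell$. Then all composition factors of $Y^*\otimes St$ are polynomial, so they occur in a tensor power of $U_m$. As $St$ occurs in $Y^*\otimes St\otimes Y$, the claim follows.

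Since $n<\ell$, we can choose the residue so that $E\otimes St=L^0(\eta)$ with $\eta\in\cS$. The module $St$ is projective, so $Y$ is a quotient of $(U_m^*)^{\otimes s}\otimes St$. Apply Lemma~\ref{dense} $s$ times, starting from the identity of $P(\eta)=W(E\otimes St)$. We obtain a morphism $(X^-)^{\bt s}\bt P(\eta)\to W$ whose image contains $v\otimes\vac$. Now use Step 3.
\end{proof}

The images of the objects of $\langle T_0\rangle$ are projective, because $P_0$ is projective and $X$ is rigid. By Corollary~\ref{corfull} and Proposition~\ref{cover}, every simple object is a quotient of such an image. So $\cF_k$ has enough projectives. By fullness, all of them lie in the image of $\langle T_0\rangle$. In particular they are rigid.

\subsection{Rigidity}
The following averaging argument is related to the Perron--Frobenius arguments of \cite{KMMZ}.

\begin{prop}\label{rigid}
Every object of $\cF_k$ is rigid.
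\end{prop}
\begin{proof}
Put $Q:=\one\oplus X\oplus X^-$ and write $Q^s$ for its powers. By the previous paragraph and adjunction, any simple object occurs in $Q^s\bt L$ for any other simple $L$ and some $s$.

We first construct a positive additive function $d$ on $\cF_k$ with $d(Q\bt M)=\Lambda d(M)$, where $\Lambda:=2(m+n)+2$. Set
$$g_j(M):=\sum_{s\geq0}\Lambda^{-s}\,[Q^s\bt M:P_{0,j}].$$
By (P) the series converges for $M=P_0$, and hence for all $M$. We have $g_j(M)=[M:P_{0,j}]+\Lambda^{-1}g_j(Q\bt M)$. In particular $g_j(L_1)\leq\Lambda^sg_j(L_2)$ if $L_1$ occurs in $Q^s\bt L_2$. So for each simple $L$ the ratios $g_j(L)/g_j(P_0)$ are bounded away from $0$ and $\infty$. Their limit along a diagonal subsequence $j\to\infty$ is the required $d$.

Fix $N\in\cF_k$ with a projective resolution $Z_\bullet$, and put $\tau(M):=H_1(Z_\bullet\bt M)$. Then $\tau$ vanishes on projectives and commutes with $Q\bt-$. Since $Z_1$ is a summand of a sum of copies of some $Q^s$, the number $C:=\sup_{M\neq0}d(\tau M)/d(M)$ is finite.

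By Proposition~\ref{cover} and adjunction, for each simple $L$ the module $Q^{s_0}\bt L$ contains some $P(\eta)$ with $d(P(\eta))\geq\Lambda^{-s_0}d(L)$. These composition factors split off. So $Q^{s_0}\bt M$ is the direct sum of a projective module and a module $M_1$ with $d(M_1)\leq(\Lambda^{s_0}-\Lambda^{-s_0})d(M)$. Hence
$$\Lambda^{s_0}d(\tau M)=d(\tau M_1)\leq C(\Lambda^{s_0}-\Lambda^{-s_0})\,d(M),$$
and $C=0$. Thus $\bt$ is exact.

Every object is the cokernel of a morphism $f$ between rigid objects. By exactness, the kernel of $f^*$ is its dual.
\end{proof}

\subsection{Proof of the Main Theorem}
Part (1) is proved. For part (2) it remains to find the kernel of $\Phi$. It does not contain $\id_{T_0}$, so it lies in $\cI$.

Conversely, let $\Phi(f)\neq0$. Then $\Phi(T_0\otimes f)\neq0$, and $P_0$ occurs in the image of $\Phi(T\otimes T_0\otimes f)$ for some $T\in\cT$. Since $P_0$ is projective and injective, $\id_{P_0}$ factors through this morphism. By Corollary~\ref{corfull} and $\End(T_0)=\C$, the morphism $\id_{T_0}$ factors through $T\otimes T_0\otimes f$. So $f\notin\cI$.

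For part (3) we use Coulembier's criterion, stated in \cite[\S1.1]{CEO}. A faithful monoidal functor $\Phi$ to a tensor category is an abelian envelope if two conditions hold:
\begin{itemize}
\item every object is a quotient of an object in the image;
\item for every $a:\Phi(T_1)\to\Phi(T_2)$ there is $g:T\to T_1$ such that $\Phi(g)$ is onto and $a\Phi(g)$ is in the image of $\Phi$.
\end{itemize}
The first condition was proved above. For the second, take $T=T_0^*\otimes T_0\otimes T_1$ with the evaluation map. Since $\Hom(T,T_2)=\Hom(T_0\otimes T_1,T_0\otimes T_2)$, Corollary~\ref{corfull} applies. \qed

\subsection{Blocks and conformal blocks}
Let $\mathbf c$ be the set of dominant weights $\nu$ of $GL_k$ such that $T(\nu)$ and $T_0$ generate the same thick tensor ideal. For $\nu\in\mathbf c$, let $L_\nu$ be the head of $\Phi(T(\nu))$.

\begin{cor}\label{blocks}
The modules $L_\nu$, $\nu\in\mathbf c$, form a complete list of the simple objects of $\cF_k$. The category $\cF_k$ is equivalent to the category of finite-dimensional modules over the locally unital algebra
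$$\bigoplus_{\nu,\nu'\in\mathbf c}\Hom(T(\nu),T(\nu'))/\cI.$$
If $L_{\nu_*}=V_k$, then $[\Phi(T(\nu')):L_\nu]$ is the multiplicity of the summand $T(\nu_*)$ in $T(\nu)\otimes T(\nu')^*$.
\end{cor}
\begin{proof}
The first two claims restate part (2). The multiplicity $[\Phi(T(\nu')):L_\nu]$ is the dimension of $\Hom(\Phi(T(\nu)\otimes T(\nu')^*),\one)$. This counts the copies of the projective cover of $\one$ in a projective module.
\end{proof}

Soergel's formula \cite{S} expresses the characters of tilting modules through affine Kazhdan--Lusztig polynomials. So it determines these Cartan matrices, as well as the fusion rules of projective modules.

\begin{cor}
Let $\lambda\in\cS$ and $P(\lambda)=\Phi(T(\nu))$ with $\nu\in\mathbf c$. The space of conformal blocks $\Hom(X^{\bt s},P(\lambda))$ is isomorphic, as a braid group module, to the multiplicity space of $T(\nu)$ in $U^{\otimes s}$. In particular, it is zero or irreducible.
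\end{cor}
\begin{proof}
The map $\Hom(U^{\otimes s},T(\nu))\to\Hom(X^{\bt s},P(\lambda))$ is onto, because $T(\nu)$ is a summand of $T(\nu)\otimes T(\nu)^*\otimes T(\nu)$ and Corollary~\ref{corfull} applies after adjunction. Likewise for morphisms in the opposite direction. Since $P(\lambda)$ is simple and projective, $\Phi(g)\neq0$ if and only if $g$ is a split epimorphism. So the kernel is the radical. The quotient by the radical is zero or a simple $\End(U^{\otimes s})$-module, and we conclude by (Q2).
\end{proof}

\end{document}
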